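\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\setlist{nolistsep}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\newcommand{\Lg}{\mathscr{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\s}{\mathrel{\mathsf{s}}}
\newcommand{\rel}{\mathrel{\mathsf{r}}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\m}{\mathsf{m}}
\newcommand{\forth}{\mathrm{forth}}
\newcommand{\back}{\mathrm{back}}

\title{\textbf{Discrimination without Chains}\\
\large\textbf{Entailment, quotients, and definability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Two objects in a structure can be alike in many ways without being the same
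object. They may satisfy the same formulas, or a symmetry may take one to the
other, or they may be linked by a \emph{relativity}, the counterpart of a
symmetry for languages without identity. Button \cite{Button} distinguishes
twelve such \emph{grades of discrimination}, and builds their theory on three
main results: a classification of the entailments between the grades, a Galois
Connection, and a Beth--Svenonius Theorem for logic without
identity.\footnote{These are his Theorems 3.3, 4.8 and 6.12. I use the
numbering of the arXiv version.} This paper gives simpler proofs of all three,
for structures and signatures of any size, with function-symbols allowed.

The deepest is the Beth--Svenonius Theorem. Given an undefinable relation, one
must find an elementary extension with a relativity that moves the relation.
The difficulty is that every element needs a partner under the relativity, and
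adding partners creates new elements. The established solution is an elementary
chain, with a fresh use of Compactness at each successor stage. I instead name
all the elements and all their partners in advance. Any finite set of demands
on these names can be met \emph{in the original structure}, by an induction on
the number of partnerships. One use of Compactness then finishes the
construction (Theorems \ref{thm:link} and \ref{thm:BS}).

The other two results are shortened by one observation each. The twelve grades
are six grades taken twice, and the two copies coincide once identity is given
a predicate of its own. So classifying the entailments largely reduces to a
problem about six grades (Theorem \ref{thm:map}). And any correspondence which
preserves formulas can be closed under terms. This removes the computations
from the Galois Connection (Theorem \ref{thm:galois}), and it removes the
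Galois Connection from the definability theory. Sections \ref{s:entail},
\ref{s:galois} and \ref{s:def} are independent of one another.

Here is my notation. Throughout, $\Lg$ is a signature, with constants counted
as $0$-place function-symbols; it is \emph{relational} if it has only
predicates. The structures $\M,\N$ have non-empty domains $M,N$. The
first-order formulas with free variables among $v_1,\dots,v_n$ form the set
$\Lg^+_n$, and those without `$=$' form $\Lg^-_n$. I count $\top$ and $\bot$ as
identity-free formulas.\footnote{This matters only if $\Lg$ has no predicates.
There would then be no identity-free formulas without the convention, and
Theorem \ref{thm:BS} would fail for $U=\emptyset$.} For a binary relation
$\Pi$, I write $\bar d\,\Pi\,\bar e$ when $d_i\,\Pi\,e_i$ for every $i$, and I
put $\Pi(V)=\{\bar e\mid \bar d\,\Pi\,\bar e\text{ for some }\bar d\in V\}$.
Functions are identified with their graphs. Finally, $\N\succ^+\M$ means that
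$\N$ extends $\M$ and that each tuple from $M$ satisfies the same formulas in
both; $\N\succ^-\M$ means the same for identity-free formulas.

I assume only three textbook results (see \cite[ch.~2]{Marker}).
\emph{Compactness}: a set of sentences has a model if each finite subset does.
The \emph{Tarski--Vaught Test}: a substructure $\N$ of $\mathcal O$ is
elementary if, whenever $\mathcal O\models\exists w\,\psi(\bar e,w)$ with
$\bar e$ from $N$, there is $c\in N$ with $\mathcal O\models\psi(\bar e,c)$.
And, for one example, \emph{L\"owenheim--Skolem}: in a countable signature,
each countable subset of a structure lies in a countable elementary
substructure.

\section{Six pairs of grades}\label{s:grades}

I begin with two kinds of correspondence between
structures.\footnote{Relativeness correspondences come from Casanovas, Dellunde
and Jansana \cite{CDJ}, and near-correspondences from Button. The facts in
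Lemmas \ref{lem:corr} and \ref{lem:approx} are known; see \cite[\S2]{CDJ} and
\cite[\S4]{Button}. Button obtains Lemma \ref{lem:corr}(2) by way of the Galois
Connection.}

\begin{define}
Let $\M,\N$ be $\Lg$-structures, and let $\Pi$ be a relation with domain $M$
and range $N$. Call $\Pi$ a \emph{relativeness correspondence} if, whenever
$\bar d\,\Pi\,\bar e$:
\begin{enumerate}
\item[(P)] $\bar d\in Q^\M$ iff $\bar e\in Q^\N$, for each predicate $Q$ of the
appropriate arity;
\item[(F)] $f^\M(\bar d)\,\Pi\,f^\N(\bar e)$, for each function-symbol $f$ of
the appropriate arity.
\end{enumerate}
Call $\Pi$ a \emph{near-correspondence} if, whenever $\bar d\,\Pi\,\bar e$, the
same identity-free formulas hold of $\bar d$ in $\M$ as of $\bar e$ in $\N$.
\end{define}

\noindent Each kind is closed under converses and compositions, directly from
the definition. An \emph{isomorphism} is just a bijective relativeness
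correspondence. When $\M=\N$, relativeness correspondences are called
\emph{relativities} and isomorphisms are called \emph{symmetries}.

\begin{lem}\label{lem:corr}
(1) Every relativeness correspondence is a near-correspondence.
(2) Every near-correspondence is included in a relativeness correspondence.
\end{lem}

\begin{proof}
(1). By (F) and induction on terms, $\bar d\,\Pi\,\bar e$ implies
$\tau^\M(\bar d)\,\Pi\,\tau^\N(\bar e)$ for each term $\tau$. So (P) handles
atomic formulas. Now induct on formulas. The connectives are immediate, and a
witness for a quantifier on either side has a $\Pi$-partner on the other.

(2). Given a near-correspondence $\Pi$, put
\[
\Sigma=\{\langle\tau^\M(\bar d),\tau^\N(\bar e)\rangle\mid
\tau\text{ is an $\Lg$-term and }\bar d\,\Pi\,\bar e\}.
\]
Variables are terms, so $\Pi\subseteq\Sigma$. By concatenating tuples, any $k$
members of $\Sigma$ can be obtained from terms $\tau_1,\dots,\tau_k$ and a
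single pair of tuples $\bar d\,\Pi\,\bar e$. So $\Sigma$ satisfies (F) because
$f(\tau_1,\dots,\tau_k)$ is a term, and (P) because $Q(\tau_1,\dots,\tau_k)$ is
an identity-free formula.
\end{proof}

Next come the grades, which I arrange in pairs.

\begin{define}
For $a,b$ in an $\Lg$-structure $\M$:
\begin{enumerate}
\item $a\approx b$ iff $\M\models\phi(a,\bar e)\leftrightarrow\phi(b,\bar e)$
for all identity-free $\phi$ and all $\bar e$ from $M$;
\item $a\rel b$ iff some relativity contains $\langle a,b\rangle$,
$\langle b,a\rangle$, and every $\langle x,x\rangle$ with $x\not\approx a$ and
$x\not\approx b$;
\item $a\rel_\p b$ iff some relativity contains $\langle a,b\rangle$ and
$\langle b,a\rangle$;
\item $a\rel_\m b$ iff some relativity contains $\langle a,b\rangle$;
\item $a\approx_\p b$ iff $\M\models\phi(a,b)\leftrightarrow\phi(b,a)$ for all
$\phi\in\Lg^-_2$;
\item $a\approx_\m b$ iff $\M\models\phi(a)\leftrightarrow\phi(b)$ for all
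$\phi\in\Lg^-_1$.
\end{enumerate}
Call these $G^-_1,\dots,G^-_6$. Let $G^+_1$ be identity, and obtain
$G^+_2,\dots,G^+_6$ from clauses 2--6 by putting symmetries for relativities,
$=$ for $\approx$, and $\Lg^+$ for $\Lg^-$. In Button's notation:
\[
\begin{array}{c|cccccc}
i&1&2&3&4&5&6\\\hline
G^+_i&=&\s&\s_\p&\s_\m&=_\p&=_\m\\
G^-_i&\approx&\rel&\rel_\p&\rel_\m&\approx_\p&\approx_\m
\end{array}
\]
\end{define}

\begin{lem}\label{lem:approx}
In any structure, $\approx$ is an equivalence relation and a relativity.
\end{lem}

\begin{proof}
The first claim is immediate. If $\bar d\approx\bar e$, then changing one entry
at a time gives $\phi(\bar d,\bar c)\leftrightarrow\phi(\bar e,\bar c)$ for all
identity-free $\phi$ and all $\bar c$. For (P), take $\phi$ to be $Q(\bar v)$.
For (F), let $\phi$ range over the identity-free formulas
$\psi(f(\bar v),\bar w)$.
\end{proof}

\section{Classifying the entailments}\label{s:entail}

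One grade \emph{entails} another if the first is included in the second in
every structure under consideration. Let $\sqsupseteq$ be the partial order on
$\{1,\dots,6\}$ generated by
\[
1\sqsupseteq2\sqsupseteq3,\qquad
3\sqsupseteq4\sqsupseteq6,\qquad
3\sqsupseteq5\sqsupseteq6.
\]
I shall prove the following.

\begin{thm}[Entailments]\label{thm:map}
Let $\epsilon,\eta\in\{+,-\}$. Over arbitrary signatures, $G^\epsilon_i$
entails $G^\eta_j$ iff $i\sqsupseteq j$ and $(\epsilon,\eta)\neq(-,+)$. Over
relational signatures, the additional entailments are exactly those from
$\approx$ to $G^+_j$ for $j\neq1$.
\end{thm}

\noindent This is the content of Button's two Hasse diagrams. The first
consists of two copies of $\sqsupseteq$, with an edge down from each $G^+_i$ to
$G^-_i$. The second results from placing $\approx$ between $=$ and $\s$.

A familiar device lets us treat both copies at once. Let $\M^=$ be the
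expansion of $\M$ by a new two-place predicate $I$, interpreted as identity.

\begin{lem}\label{lem:identity}
In $\M^=$, both $G^+_i$ and $G^-_i$ coincide with the relation $G^+_i$ of $\M$.
\end{lem}

\begin{proof}
If $a\approx b$ in $\M^=$, then $I(a,a)$ yields $I(b,a)$. This settles $i=1$.
Clause (P) for $I$ says that a relativity is a bijection. So the relativities
on $\M^=$, the symmetries on $\M^=$ and the symmetries on $\M$ are all the
same, which settles $i=2,3,4$. For $i=5,6$, note that `$I$' and `$=$' can
replace each other in any formula.
\end{proof}

Now for the entailments.\footnote{Several go back to Quine \cite{Quine},
Ketland \cite{Ketland}, Caulton and Butterfield \cite{CB}, and Ladyman, Linnebo
and Pettigrew \cite{LLP}. See \cite[\S3]{Button} for individual attributions.}

\begin{lem}\label{lem:yes}
Each entailment listed in Theorem \ref{thm:map} holds.
\end{lem}

\begin{proof}
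Consider the grades $G^-_i$. Lemma \ref{lem:approx} takes us from 1 to 2. The
definitions take us from 2 to 3, from 3 to 4, and from 5 to 6. Lemma
\ref{lem:corr}(1) takes us from 3 to 5 and from 4 to 6. Applying this in $\M^=$
gives the same entailments for the grades $G^+_i$. Moreover $G^+_i$ entails
$G^-_i$, since $\approx$ is reflexive, symmetries are relativities, and
$\Lg^-_n\subseteq\Lg^+_n$.

Finally, if $a\approx b$, then the transposition of $a$ and $b$ is included in
$\approx$, and so satisfies (P). In a relational signature it is therefore a
symmetry. So there $\approx$ entails $\s$, and hence each $G^+_j$ with
$j\neq1$.
\end{proof}

Three structures suffice for the converse.\footnote{None is essentially new.
$\mathcal A$ is the complement of Button's three-vertex graph, $\mathcal B$ is
his directed square, and $\mathcal C$ is the reflexive version of his pair of
complete graphs. He traces the last two to \cite{LLP} and to \cite{CB,LLP}
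respectively. What Lemma \ref{lem:identity} saves is any separate argument that
a relativity fails to exist.}

\begin{lem}\label{lem:no}
No other entailment holds.
\end{lem}

\begin{proof}
Let $\mathcal A$ be an equivalence relation $E$ with classes $\{a\}$ and
$\{b,c\}$. Here $b\s c$ but $b\neq c$.

Let $\mathcal B$ be the directed cycle $0\to1\to2\to3\to0$, whose symmetries
are its rotations. Here $0\s_\p2$ but not $0\s2$. Also $0\s_\m1$ but not
$0=_\p1$, as the edge between them runs only one way.

Let $\mathcal C$ be an equivalence relation with two classes, one countably
infinite and one uncountable, and take $x,y$ in different classes. Then
$x\s_\m y$ fails. But in a countable elementary substructure containing $x$ and
$y$, both classes are countably infinite, so a symmetry exchanges $x$ and $y$.
Hence $x=_\p y$ there, and so in $\mathcal C$.

Thus $G^+_k$ does not entail $G^+_l$, even over relational signatures, when
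$(k,l)$ is $(2,1)$, $(3,2)$, $(4,5)$ or $(5,4)$. Whenever
$i\not\sqsupseteq j$, one of these pairs has $k\sqsupseteq i$ and
$j\sqsupseteq l$. (Use the first if $j=1$ and the second if $j=2$. Otherwise,
use the fourth if $i=5$ or $j=4$, and the third in the remaining cases.) So by
Lemma \ref{lem:yes}, one of our structures, $\M$, refutes the entailment from
$G^+_i$ to $G^+_j$. By Lemma \ref{lem:identity}, $\M^=$ then refutes the
entailment from $G^\epsilon_i$ to $G^\eta_j$ for \emph{all four} choices of
sign.

It remains to consider entailments from $G^-_i$ to $G^+_j$. Return to
$\mathcal A$. Both $E$ and its complement are relativities on $\mathcal A$,
since the first fixes the two classes and the second exchanges them. As $E$ is
reflexive, Lemma \ref{lem:corr}(1) gives $b\approx c$; so $\approx$ does not
entail $=$. The complement of $E$ now witnesses $a\rel b$. But $a=_\m b$ fails,
as only $a$ is alone in its class. So $\rel$ does not entail $=_\m$, and hence
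no $G^-_i$ with $i\neq1$ entails any $G^+_j$. This completes the relational
case.

Lastly, add to $\mathcal A$ a constant for $b$. We still have $b\approx c$,
since the constant can be replaced by a parameter, but $b=_\m c$ now fails. So
over arbitrary signatures $\approx$ entails no $G^+_j$ either.
\end{proof}

\noindent Lemmas \ref{lem:yes} and \ref{lem:no} together prove Theorem
\ref{thm:map}.

\section{The Galois Connection}\label{s:galois}

By Lemma \ref{lem:approx}, the predicates and functions of $\M$ are well
defined on $\approx$-classes. This gives a quotient structure
$\underline{\M}$, and the map $q_\M$ which sends $a$ to its class
$\underline a$ is a relativeness correspondence. Call a structure
\emph{reduced} if $\approx$ is identity in it. Then $\underline{\M}$ is
reduced: since $q_\M$ preserves identity-free formulas,
$\underline a\approx\underline b$ implies $a\approx b$.\footnote{These
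quotients are standard; see \cite[\S2]{CDJ}. For related Galois theory without
identity, see Bonnay and Engstr\"om \cite{BE}.}

\begin{lem}\label{lem:reduced}
A near-correspondence between reduced structures is an isomorphism.
\end{lem}

\begin{proof}
By Lemma \ref{lem:corr}, the given $\Pi$ lies in a relativeness correspondence
$\Sigma$, and $\Sigma$ preserves all the identity-free formulas
$\forall\bar w\,(\phi(x,\bar w)\leftrightarrow\phi(y,\bar w))$. Together these
say that $x\approx y$, which here means $x=y$. So $\Sigma$ is a bijection, and
hence an isomorphism. As $\Pi\subseteq\Sigma$ has the same domain as the
function $\Sigma$, we have $\Pi=\Sigma$.
\end{proof}

\begin{thm}[Galois Connection]\label{thm:galois}
Let $\Pi$ be a near-correspondence from $\M$ to $\N$, and let $\pi$ be an
isomorphism from $\underline{\M}$ to $\underline{\N}$. Put
\[
\Pi^{\mathbf c}=\{\langle\underline a,\underline b\rangle\mid a\,\Pi\,b\},
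\qquad
\pi^{\mathbf e}=\{\langle a,b\rangle\mid\pi(\underline a)=\underline b\}.
\]
Then $\Pi^{\mathbf c}$ is an isomorphism, $\pi^{\mathbf e}$ is a relativeness
correspondence (and so a near-correspondence), and $\Pi^{\mathbf c}=\pi$ iff
$\Pi\subseteq\pi^{\mathbf e}$.
\end{thm}

\begin{proof}
The relation $\pi^{\mathbf e}=q_\N^{-1}\circ\pi\circ q_\M$ is a composite of
relativeness correspondences. The relation
$\Pi^{\mathbf c}=q_\N\circ\Pi\circ q_\M^{-1}$ is a composite of
near-correspondences, so Lemma \ref{lem:reduced} applies to it. By definition,
$\Pi\subseteq\pi^{\mathbf e}$ iff $\Pi^{\mathbf c}\subseteq\pi$; and between
functions with the same domain, inclusion is equality.
\end{proof}

\section{Definability}\label{s:def}

Say that $X,Y\subseteq M^n$ are \emph{inseparable} if every $\Lg^-_n$-formula
which holds throughout $X$ holds of some member of $Y$. For example, if no
$\Lg^-_n$-formula defines $U$, then $U$ and $M^n\setminus U$ are inseparable. I
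shall show that, in some elementary extension, a relativity links inseparable
sets.\footnote{The ingredients are classical. New constants indexed by syntax
are Henkin's \cite{Henkin}. The inductive step of Lemma \ref{lem:finite} is a
back-and-forth move in the manner of Fra\"iss\'e and Ehrenfeucht
\cite{Ehrenfeucht}. Applying Compactness and then taking a Skolem hull is how
Ehrenfeucht and Mostowski \cite{EM} produce symmetries.}

Fix inseparable $X,Y$, and use the same letters as predicates for them. Let
$\M^*$ be the expansion of $(\M,X,Y)$ by a function-symbol for every function
$M^k\to M$, for every $k\geq0$. In particular, $\M^*$ has a constant for each
of its elements.

\begin{define}\label{def:names}
The \emph{names} are the closed terms generated by these rules:
\begin{enumerate}
\item there are distinct new constants $a_1,\dots,a_n,b_1,\dots,b_n$, and these
and the constants of $\M^*$ are names, of height $0$;
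\item if $f$ is a $k$-place function-symbol of $\M^*$, with $k>0$, and
$t_1,\dots,t_k$ are names whose greatest height is $h$, then
$f(t_1,\dots,t_k)$ is a name, of height $h+1$;
\item for each name $t$, of height $h$, there are two further new constants
$\forth_t$ and $\back_t$, and these are names, of height $h+1$.
\end{enumerate}
The \emph{links} are the $n$ \emph{initial} links $\langle a_i,b_i\rangle$,
together with
\[
\langle t,\forth_t\rangle\quad\text{and}\quad\langle\back_t,t\rangle
\qquad\text{for every name }t.
\]
In a non-initial link, the entry of greater height is the \emph{reply}.
\end{define}

\noindent Note that $\forth_t$ and $\back_t$ are single symbols. Their values
can be chosen freely, whatever the value of $t$.

Call a finite list of distinct links \emph{orderly} if it begins with
$\langle a_1,b_1\rangle,\dots,\langle a_n,b_n\rangle$ and continues in
non-decreasing order of the heights of the replies. Then:
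\begin{quote}
$(*)$ If an orderly list has more than $n$ links, its last reply occurs in no
other entry of the list.
\end{quote}
Indeed, the other replies are different constants, and all remaining entries
have smaller height.

\begin{lem}\label{lem:finite}
Let $\langle s_1,t_1\rangle,\dots,\langle s_k,t_k\rangle$ be orderly, and let
$\Delta\subseteq\Lg^-_k$ be finite. Then the new constants can be given values
in $M$ so that
\[
\M^*\models X\bar a\land Y\bar b\land
\bigwedge_{\phi\in\Delta}\bigl(\phi(\bar s)\leftrightarrow\phi(\bar t)\bigr).
\]
\end{lem}

\begin{proof}
A \emph{description} is a conjunction formed by choosing one of $\phi$ and
$\lnot\phi$ for each $\phi\in\Delta$. There are finitely many descriptions, and
every $k$-tuple satisfies one. The biconditionals say that $\bar s$ and
$\bar t$ share a description. I induct on $k\geq n$, for all $\Delta$ at once.

\emph{Case $k=n$.} The disjunction of the descriptions satisfied by members of
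$X$ holds throughout $X$, and so holds of a member of $Y$. Hence some member of
$X$ shares a description with some member of $Y$. Take these as the values of
$\bar a$ and $\bar b$, and give the other new constants any values.

\emph{Case $k>n$.} Choose values by applying the induction hypothesis to the
first $k-1$ links and the finite set
\[
\{\exists v_k\,\delta\mid\delta\text{ is a description}\}\subseteq\Lg^-_{k-1}.
\]
Suppose that the last reply is $t_k$, and let $\delta$ be the description of
$\bar s$. Then $\exists v_k\,\delta$ holds of $s_1,\dots,s_{k-1}$, and so of
$t_1,\dots,t_{k-1}$. Change the value of the constant $t_k$ to a witness. By
$(*)$, no other entry changes its value. So $X\bar a$ and $Y\bar b$ still hold,
and both $\bar s$ and $\bar t$ satisfy $\delta$. If the last reply is $s_k$,
exchange the roles of $\bar s$ and $\bar t$.
\end{proof}

\begin{thm}\label{thm:link}
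If $X,Y\subseteq M^n$ are inseparable, then there are
$(\N,X',Y')\succ^+(\M,X,Y)$ and a relativity $\Pi$ on $\N$ such that $\Pi(X')$
meets $Y'$.
\end{thm}

\begin{proof}
Let $T$ consist of all the sentences true in $\M^*$ (with `$=$' allowed), the
sentence $X\bar a\land Y\bar b$, and all the sentences
\[
\phi(s_1,\dots,s_k)\leftrightarrow\phi(t_1,\dots,t_k),
\qquad\text{for $\phi\in\Lg^-_k$ and links $\langle s_i,t_i\rangle$.}
\]
A finite subset of $T$ involves finitely many links. Put these into one orderly
list, adding the initial links, and rename the variables of each $\phi$ to
match that list. Lemma \ref{lem:finite} then provides a model of the subset. By
Compactness, $T$ has a model $\mathcal O$.

Let $N$ be the set of values of names in $\mathcal O$. By rules 1 and 2, it is
the domain of a substructure $\N^*$ of $\mathcal O$ in the signature of $\M^*$.
For each formula $\psi(\bar v,w)$ of that signature, some function on $M$
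chooses witnesses for $\psi$, so $T$ contains a sentence
\[
\forall\bar v\,\bigl(\exists w\,\psi(\bar v,w)\rightarrow
\psi(\bar v,f(\bar v))\bigr).
\]
Since $N$ is closed under $f$, the substructure is elementary by the
Tarski--Vaught Test. In particular, $\N^*$ satisfies every sentence true in
$\M^*$. So, identifying each element of $M$ with the value of its constant,
$\N^*\succ^+\M^*$. Let $(\N,X',Y')$ be the appropriate reduct of $\N^*$.

The values of the links form a relation on $N$. Its domain is $N$, because of
the links $\langle t,\forth_t\rangle$, and its range is $N$, because of the
links $\langle\back_t,t\rangle$. By $T$, it preserves identity-free
$\Lg$-formulas in $\mathcal O$, and hence in $\N$. So it is a
near-correspondence, and Lemma \ref{lem:corr}(2) extends it to a relativity
$\Pi$ on $\N$. This relates the value of $\bar a$, which is in $X'$, to the
value of $\bar b$, which is in $Y'$.
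\end{proof}

The Beth--Svenonius Theorem now follows by one cycle of
implications.\footnote{The originals, with identity, are due to Beth
\cite{Beth} and Svenonius \cite{Svenonius}. In the step from (4) to (3), I use
the standard idea of presenting related structures as images of a common one;
compare \cite[\S2]{CDJ}.}

\begin{thm}[Beth--Svenonius Theorem without identity]\label{thm:BS}
Let $\M$ be an $\Lg$-structure, and let $U\subseteq M^n$ interpret a predicate
$R\notin\Lg$. These conditions are equivalent:
\begin{enumerate}
\item Some $\phi\in\Lg^-_n$ satisfies
$(\M,U)\models\forall\bar v\,(\phi(\bar v)\leftrightarrow R\bar v)$.
\item $\Pi(V)=V$ whenever $(\N,V)\succ^+(\M,U)$ and $\Pi$ is a relativity on
$\N$.
\item $\Pi(V)=V$ whenever $(\N,V)\succ^-(\M,U)$ and $\Pi$ is a relativity on
$\N$.
\item $V_0=V_1$ whenever $\N$ is an $\Lg$-structure and both $(\N,V_0)$ and
$(\N,V_1)$ satisfy the same identity-free $\Lg\cup\{R\}$-sentences as $(\M,U)$.
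\end{enumerate}
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (4). The sentence in (1) is identity-free, so $\phi$ defines
both $V_0$ and $V_1$ in $\N$.

(4) $\Rightarrow$ (3). Make the set $\Pi$ into an $\Lg$-structure $\mathcal P$.
Functions act coordinatewise, as (F) permits. A predicate holds of some pairs
iff it holds in $\N$ of their first coordinates, or equivalently, by (P), of
their second coordinates. Let $V_0$ and $V_1$ be the preimages of $V$ under the
two projections $p_0,p_1$ from $\Pi$ onto $N$. Each $p_i$ is a relativeness
correspondence from $(\mathcal P,V_i)$ to $(\N,V)$. By Lemma \ref{lem:corr}(1),
each $(\mathcal P,V_i)$ therefore satisfies the same identity-free sentences as
$(\N,V)$, and so as $(\M,U)$. Hence $V_0=V_1$. This says that $\bar d\in V$ iff
$\bar e\in V$ whenever $\bar d\,\Pi\,\bar e$. As $\Pi$ has range $N$, we get
$\Pi(V)=V$.

(3) $\Rightarrow$ (2). Any $\succ^+$-extension is a $\succ^-$-extension.

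(2) $\Rightarrow$ (1). If (1) fails, apply Theorem \ref{thm:link} to $X=U$ and
$Y=M^n\setminus U$. By elementarity, $Y'$ is the complement of $X'$. So
$\Pi(X')\neq X'$, and (2) fails.
\end{proof}

\noindent Two other results come at no extra cost. If two tuples satisfy the
same identity-free formulas, then their singletons are inseparable, so Theorem
\ref{thm:link} links the tuples by a relativity in an elementary extension.
This is the substantial direction of Button's Theorem 6.9. And applying
(1) $\Leftrightarrow$ (2) to $\M^=$ gives Svenonius's theorem with identity,
since relativities then become symmetries.

\section{Concluding remarks}

I end by comparing the proof of Theorem \ref{thm:BS} with its closest
predecessors.

Button adapts an argument from Marker \cite{Marker}. He uses Compactness to
find a partner for one element, iterates this along a transfinite elementary
chain, and then iterates that construction along a second chain (his Lemmas
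6.6--6.8). He passes through the quotients and the Galois Connection to obtain
a relativity. Finally, he refers to an adaptation of Poizat's argument about
types \cite{Poizat} to obtain a defining formula.

With identity present, Semenov and Soprunov \cite[\S3]{SS} give a one-page
proof of Svenonius's theorem for countable structures and signatures. That
proof also builds an elementary chain, realising a new type at each step. The
Beth half, (4) $\Rightarrow$ (1), can instead be deduced from Craig
interpolation without identity (see \cite{tCC}), but this moves the work into
the interpolation theorem.

The proof in \S\ref{s:def} retains the back-and-forth idea, but only as the
finite induction of Lemma \ref{lem:finite}, whose base case is where
undefinability enters. It needs no chains, transfinite recursion, types,
saturated models, quotients or interpolation. Beyond that induction, it uses
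just Lemma \ref{lem:corr}, Compactness once, and the Tarski--Vaught Test once,
and it is the same in every cardinality.

\begin{thebibliography}{99}
\bibitem{Beth} E.\,W. Beth. On Padoa's method in the theory of definition.
\emph{Indagationes Mathematicae} 15 (1953), 330--339.

\bibitem{BE} D. Bonnay and F. Engstr\"om. Invariance and definability, with and
without equality. arXiv:1308.1565.

\bibitem{Button} T. Button. Grades of discrimination: indiscernibility,
symmetry, and relativity. \emph{Notre Dame Journal of Formal Logic} 58 (2017),
527--553. arXiv:1408.1672.

\bibitem{CDJ} E. Casanovas, P. Dellunde and R. Jansana. On elementary
equivalence for equality-free logic. \emph{Notre Dame Journal of Formal Logic}
37 (1996), 506--522.

\bibitem{tCC} B. ten Cate and J. Comer. Interpolation in first-order logic.
arXiv:2510.03822.

\bibitem{CB} A. Caulton and J. Butterfield. On kinds of indiscernibility in
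logic and metaphysics. \emph{British Journal for the Philosophy of Science} 63
(2012), 27--84.

\bibitem{Ehrenfeucht} A. Ehrenfeucht. An application of games to the
completeness problem for formalized theories. \emph{Fundamenta Mathematicae} 49
(1961), 129--141.

\bibitem{EM} A. Ehrenfeucht and A. Mostowski. Models of axiomatic theories
admitting automorphisms. \emph{Fundamenta Mathematicae} 43 (1956), 50--68.

\bibitem{Henkin} L. Henkin. The completeness of the first-order functional
calculus. \emph{Journal of Symbolic Logic} 14 (1949), 159--166.

\bibitem{Ketland} J. Ketland. Identity and indiscernibility. \emph{Review of
Symbolic Logic} 4 (2011), 171--185.

\bibitem{LLP} J. Ladyman, \O. Linnebo and R. Pettigrew. Identity and
discernibility in philosophy and logic. \emph{Review of Symbolic Logic} 5
(2012), 162--186.

\bibitem{Marker} D. Marker. \emph{Model Theory: An Introduction}. Springer,
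2002.

\bibitem{Poizat} B. Poizat. \emph{A Course in Model Theory}. Springer, 2000.

\bibitem{Quine} W.\,V. Quine. Grades of discriminability. \emph{Journal of
Philosophy} 73 (1976), 113--116.

\bibitem{SS} A.\,L. Semenov and S.\,F. Soprunov. A combinatorial version of the
Svenonius theorem on definability. arXiv:1301.2412.

\bibitem{Svenonius} L. Svenonius. A theorem on permutations in models.
\emph{Theoria} 25 (1959), 173--178.
\end{thebibliography}

\end{document}
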